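\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\To}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\operatorname{res}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{Torsion of every order in the second homology of Milnor fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  The complement of a complex hyperplane arrangement has torsion-free
  homology, but its Milnor fiber need not. For an odd prime~$p$, the
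  examples of Denham and Suciu have $p$-torsion in degree~$2p+3$.

  We show that torsion of every order occurs already in degree two, and
  that it occurs for reflection arrangements in~$\C^4$. If $3$ divides~$r$,
  then the second homology of the Milnor fiber of the arrangement of
  type~$G(r,r,4)$ has an element whose order is~$r$, up to a bounded factor.
  This also gives, for every prime~$p$, an arrangement with $p$-torsion
  whose number of hyperplanes is divisible by~$p$, as asked for by Denham
  and Suciu.

  The torsion comes from three maps to an elliptic curve with complex
  multiplication. We bound its order from below using the action of a
  finite group of diagonal matrices.
\end{abstract}

\maketitle


\section{Introduction}

Let $r$ be a positive integer, let
\begin{equation} \label{E:f}
  f = \prod_{1 \le i < j \le 4} (x_i^r - x_j^r) \,,
\end{equation}
and let $F_r \subset \C^4$ be the smooth affine threefold defined by $f = 1$.
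The polynomial~$f$ is a product of $6r$ distinct linear forms, which define
the reflecting hyperplanes of the monomial group~$G(r,r,4)$. The
threefold~$F_r$ is the Milnor fiber of this arrangement.

The Milnor fiber of any central arrangement is a cyclic cover of the
projectivized complement, and the complement has torsion-free homology.
Questions of Dimca and N\'emethi \cite[Question~3.10]{DN} and of Randell
\cite[Problem~7]{Ra} about torsion in the cover have led to the following
problem.
\begin{center}
  \emph{Which torsion occurs in Milnor fibers of arrangements, and in
  which degrees?}
\end{center}
Arrangements are understood to be reduced unless we say otherwise. We prove
that in degree two there is no restriction on the order.

\begin{theorem} \label{ThmAll}
  Suppose that $3$ divides~$r$. Then $H_2(F_r,\Z)$ contains an element of order
  \[ \frac{r}{\gcd(r,\, 2^2 \cdot 3^7)} \,. \]
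  In particular, for every $n \ge 1$ there is a reflection arrangement
  in~$\C^4$ whose Milnor fiber has an element of order~$n$ in its second
  homology.
\end{theorem}

Away from the primes $2$ and~$3$ we obtain more.

\begin{theorem} \label{ThmEight}
  Suppose that $3$ divides~$r$, and let $n$ be a divisor of~$r$ that is prime
  to~$6$. Then $H_2(F_r,\Z)$ has a subgroup isomorphic to~$(\Z/n\Z)^8$.
\end{theorem}

Both theorems are proved in Section~\ref{SectOrder}. The proof concerns one
class~$\tau$ of cohomological degree three, with coefficients in the
Eisenstein integers. It is supported on the hyperplane $x_4 = 0$, which does
not belong to the arrangement. A short computation with cup products shows
that $3r\tau = 0$; see Section~\ref{SectClass}. Most of the work goes into
showing that no much smaller multiple of~$\tau$ vanishes. If a multiple
vanishes, then there is an integral class of degree two with a prescribed
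residue along $x_4 = 0$. We apply an element of the group ring of the
diagonal symmetries of~$f$, given by a formula independent of~$r$. This
multiplies the residue by a constant and makes the class invariant, modulo
torsion, under the reflection of order~$r$ in the hyperplane $x_4 = 0$
(Section~\ref{SectGroup}). An explicit torus then shows that a certain period
of the residue is divisible by~$r$ (Section~\ref{SectTorus}). No machine
computation is used.

We now describe the earlier work on the problem.

In~\cite{CDS}, Cohen, Denham and Suciu find $p$-torsion, for every prime~$p$,
in the first homology of Milnor fibers of arrangements \emph{with
multiplicities}. They use monomial arrangements of rank three from which one
coordinate hyperplane has been deleted. The idea that a missing coordinate
hyperplane can produce torsion is theirs.

In~\cite{DS}, Denham and Suciu explain these examples by pencils with a
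multiple fiber, and they remove the multiplicities by means of parallel
connections. This raises both the dimension and the homological degree: for
each prime~$p$ they obtain a reduced arrangement with $p$-torsion in
degree~$2p+3$ \cite[Corollary~8.8]{DS}. Their method is designed for
primes~$p$ that do not divide the number of hyperplanes, and they ask at the
end of \cite[\S8]{DS} whether there is $p$-torsion for some arrangement
whose number of hyperplanes is divisible by~$p$. Since $f$ has degree~$6r$,
Theorem~\ref{ThmAll} gives a positive answer for every~$p$.

In~\cite{Yo}, Yoshinaga gives an arrangement of $16$ planes in~$\C^3$ whose
Milnor fiber has $2$-torsion in degree one. This answered the preceding
question for $p = 2$.

In~\cite{Su}, Sugawara realizes arbitrary finite abelian groups in the
homology of Milnor fibers of \emph{topological} line arrangements. The
construction uses local knotting and does not produce complex arrangements.

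We do not decide whether odd torsion occurs in degree one; see
Question~\ref{Q:one}.


\section{The Symmetry Group} \label{SectGroup}

In this section, we study the action of the diagonal symmetries of~$f$ on
complex cohomology in degree two. Throughout the paper we write
$X_i = x_i^r$.

It is convenient to replace $F_r$ by the open set
\[ W = \{x \in \C^4 : \Re f(x) > 0\} \,. \]
The map $(x,\lambda) \mapsto \lambda^{1/(6r)} x$ identifies $W$ with the
product of~$F_r$ and a half-plane, so $W$ and~$F_r$ have the same homology.
The functions $X_1, \dots, X_4$ take distinct values at each point of~$W$.
Hence the four coordinate hyperplanes cut out disjoint smooth divisors
on~$W$. We put
\[ D = W \cap \{x_4 = 0\} \,. \]

Let $G$ be the group of diagonal matrices whose $r$th power is scalar and of
order dividing~$6$. It preserves $f$, $W$ and~$D$. Let $g_i \in G$
multiply~$x_i$ by $e^{2\pi\sqrt{-1}/r}$ and fix the other coordinates, and let
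$h \in G$ be the scalar $e^{-2\pi\sqrt{-1}/(6r)}$. These elements generate~$G$
and satisfy $h^6 g_1 g_2 g_3 g_4 = 1$. We let the commutative ring~$\Z[G]$ act
on cohomology by pull-back.

Let $F_r^\circ \subset F_r$ be the open set where $x_1 x_2 x_3 x_4 \ne 0$. The
functions~$X_i$ exhibit $F_r^\circ$ as an unramified Galois cover, with
group~$G$, of
\[ M = \{(X_1 : X_2 : X_3 : X_4) \in \BP^3 :
          X_i \ne 0,\ X_i \ne X_j \text{ for } i \ne j\} \,. \]
A small loop around $X_i = 0$ has monodromy~$g_i$, and a small loop around
$X_i = X_j$ has monodromy~$h$.

For $\zeta, t_1, \dots, t_4 \in \C^\times$ with
\begin{equation} \label{E:rel}
  \zeta^6 t_1 t_2 t_3 t_4 = 1 \,,
\end{equation}
let $\cL(\zeta,t)$ be the rank one local system on~$M$ with monodromy~$t_i$
around $X_i = 0$ and monodromy~$\zeta$ around every plane $X_i = X_j$. We use
the following vanishing theorem. An edge of an arrangement is a non-empty
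intersection of its hyperplanes. It is dense if the hyperplanes containing it
form an irreducible arrangement. Its total monodromy, for a local system of
rank one, is the product of the monodromies around these hyperplanes.

\begin{theorem}[Cohen--Dimca--Orlik {\cite[Theorem~1]{CDO}}] \label{T:CDO}
  Let $\cL$ be a complex local system of rank one on the complement~$U$ of a
  hyperplane arrangement in~$\BP^n$. Suppose that for some hyperplane~$H$ of
  the arrangement, no dense edge contained in~$H$ has total monodromy~$1$.
  Then $H^k(U,\cL) = 0$ for $k \ne n$.
\end{theorem}

\begin{lemma} \label{L:vanish}
  Suppose that $t_4^{12} \ne 1$ and that
  \[ t_i \ne 1, \qquad \zeta^3 t_i \ne 1, \qquad \zeta t_i t_j \ne 1 \]
  for all distinct $i, j \in \{1,2,3\}$. Then $H^2(M, \cL(\zeta,t)) = 0$.
\end{lemma}

\begin{proof}
  Put $X_0 = 0$, so that $M$ is the complement of the braid arrangement in
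  $X_0, \dots, X_4$. Its dense edges correspond to the subsets of
  $\{0, \dots, 4\}$ of size $2$, $3$ or~$4$: one sets the corresponding
  coordinates equal. Writing $\{i,j,k,l\} = \{1,2,3,4\}$ and
  using~\eqref{E:rel}, we find the following total monodromies.
  \[ \begin{array}{c|c|c|c|c|c}
       \{i,j\} & \{i,j,k\} & \{1,2,3,4\} & \{0,i\} & \{0,i,j\} & \{0,i,j,k\} \\
       \hline
       \zeta \rule{0pt}{11pt} & \zeta^3 & \zeta^6 & t_i & \zeta t_i t_j
         & (\zeta^3 t_l)^{-1}
     \end{array}
  \]
  Assume that $H^2(M, \cL(\zeta,t)) \ne 0$. By Theorem~\ref{T:CDO}, each of the
  ten planes contains a dense edge with total monodromy~$1$. For the plane
  $X_1 = X_2$, our hypotheses leave only the possibilities
  \begin{equation} \label{E:alt}
    \zeta^6 = 1 \qquad\text{or}\qquad \zeta^3 t_4 = 1 \,.
  \end{equation}
  We claim that, in addition,
  \begin{equation} \label{E:claim}
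    \zeta t_i t_4 = 1 \qquad \text{for } i = 1, 2, 3.
  \end{equation}

  \noindent
  {\bf Case 1:} $\zeta^3 t_4 \ne 1$. \\
  The only dense edge in the plane $X_i = 0$ that can have total
  monodromy~$1$ is then $\{0,i,4\}$. This gives~\eqref{E:claim}.

  \noindent
  {\bf Case 2:} $\zeta^3 t_4 = 1$. \\
  Then $\zeta^6 = t_4^{-2} \ne 1$. Inverting all four coordinates is an
  automorphism of~$M$. Since $X_i^{-1} - X_j^{-1} = (X_j - X_i)/(X_i X_j)$, it
  pulls $\cL(\zeta,t)$ back to $\cL(\zeta,t')$, where
  $t'_l = (\zeta^3 t_l)^{-1}$. So $H^2(M, \cL(\zeta,t')) \ne 0$. Let
  $\{i,j,k\} = \{1,2,3\}$. The total monodromies of~$\cL(\zeta,t')$ at the
  dense edges in the plane $X_j = X_k$ are
  \[ \zeta, \quad \zeta^3, \quad \zeta^6, \quad
     \zeta t'_j t'_k = \zeta t_i t_4, \quad
     (\zeta^3 t'_i)^{-1} = t_i, \quad (\zeta^3 t'_4)^{-1} = t_4 \,. \]
  Only the fourth can equal~$1$, and \eqref{E:claim} follows again.

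  Multiplying the three equations~\eqref{E:claim} and using~\eqref{E:rel}, we
  obtain $\zeta^3 = t_4^2$. Now \eqref{E:alt} says that $t_4^4 = 1$ or
  $t_4^3 = 1$, which contradicts $t_4^{12} \ne 1$.
\end{proof}

The hypotheses of the lemma are recorded by the element
\begin{equation} \label{E:P}
  P = (1 + g_4 + \dots + g_4^{11})
      \prod_{i=1}^{3} (1 - g_i)(1 - h^3 g_i)
      \prod_{1 \le i < j \le 3} (1 - h g_i g_j) \in \Z[G] \,.
\end{equation}

\begin{prop} \label{P:kill}
  The element $(1 - g_4) P$ annihilates $H^2(W \setminus D, \C)$.
\end{prop}

\begin{proof}
  Since $G$ is finite and abelian, it suffices to show that a class
  $w \in H^2(W \setminus D, \C)$ vanishes if $G$ acts on it by a
  character~$\psi$ with $\psi((1 - g_4)P) \ne 0$. Put $\zeta = \psi(h)$ and
  $t_i = \psi(g_i)$. These numbers satisfy the hypotheses of
  Lemma~\ref{L:vanish}, and so do their inverses. The $\psi$-eigenspace of
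  $H^2(F_r^\circ, \C)$ is the second cohomology of~$M$ with coefficients in
  $\cL(\zeta,t)$ or its dual, according to convention, and so it is zero.

  Hence $w$ restricts to zero on $W \cap \{x_1 x_2 x_3 x_4 \ne 0\}$. By the
  Gysin sequence, $w$ is a linear combination of the classes of the components
  of the divisors $x_i = 0$ for $i = 1, 2, 3$. The class of a component of
  $x_i = 0$ is fixed by~$g_i$. Therefore $(1-g_1)(1-g_2)(1-g_3) w = 0$, and
  since $t_1, t_2, t_3 \ne 1$, we conclude that $w = 0$.
\end{proof}


\section{The Torsion Class} \label{SectClass}

In this section, we define the class~$\tau$ and show that it has finite order.
From now on we assume that $3$ divides~$r$. We put
$\omega = e^{2\pi\sqrt{-1}/3}$ and $\cO = \Z[\omega]$.

Let $E \subset \BP^3$ be the elliptic curve
\[ a_1 + a_2 + a_3 = 0, \qquad a_1 a_2 a_3 = v^3 \,. \]
We write its points as $(a : v)$ with $a = (a_1, a_2, a_3)$, and we let $\rho$
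be the automorphism $(a : v) \mapsto (a : \omega v)$. Forgetting~$v$ identifies
$E/\langle \rho \rangle$ with the line $a_1 + a_2 + a_3 = 0$. The quotient map
is unramified on the open set $E^\circ$ where $v \ne 0$. Maps to this curve are
a familiar source of classes of degree one on Milnor fibers; see
Libgober~\cite{Li}.

The group $H_1(E,\Z)$ is free of rank one over $\Z[\rho_*] \cong \cO$. We fix an
additive isomorphism $\beta \colon H_1(E,\Z) \to \cO$ with
$\beta \circ \rho_* = \omega^{-1} \beta$. As an element of $H^1(E,\cO)$, it
generates the submodule on which $\rho^*$ acts by~$\omega^{-1}$. For
$j \in \Z/3\Z$, let
\[ \Gamma_j = \{(p,q) \in E \times E : p = \rho^j(q)\} \,. \]

\begin{lemma} \label{L:graphs}
  There is a class $\alpha \in H^1(E,\cO)$ such that
  \[ \sum_{j \in \Z/3\Z} \omega^j [\Gamma_j] = \alpha \times \beta
     \qquad \text{in } H^2(E \times E, \cO). \]
\end{lemma}

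\begin{proof}
  We have $(1 \times \rho)^* [\Gamma_j] = [\Gamma_{j+1}]$, so
  $(1 \times \rho)^*$ multiplies the left hand side by~$\omega^{-1}$. The claim
  follows from the K\"unneth formula, since $\rho^*$ acts trivially on
  $H^0(E,\cO)$ and on~$H^2(E,\cO)$.
\end{proof}

On~$W$ we consider the vector-valued functions
\[ A = (X_3 - X_2,\ X_1 - X_3,\ X_2 - X_1), \qquad
   B = (X_1 A_1,\ X_2 A_2,\ X_3 A_3) \,. \]
The entries of each sum to zero. As $X_1, X_2, X_3$ are distinct, the vectors
$A$ and~$B$ are linearly independent at every point. Put
$\delta = A_1 A_2 A_3$ and $u = (x_1 x_2 x_3)^{r/3}$, and let $\varphi$ be the
principal cube root of~$f$ on~$W$. Then
\begin{equation} \label{E:cubes}
  B_1 B_2 B_3 = u^3 \delta, \qquad
  \prod_{i=1}^3 (B_i - X_4 A_i) = f = \varphi^3 \,.
\end{equation}
On~$D$, the function~$u$ has no zeros and $\varphi^3 = u^3 \delta$. We thus
have a holomorphic map
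\[ e \colon D \To E, \qquad e = (A : \varphi/u) \,. \]

\begin{definition}
  Let $b = e^* \beta \in H^1(D,\cO)$, and let $\tau \in H^3(W,\cO)$ be the image
  of~$b$ under the Gysin map of the inclusion $D \subset W$.
\end{definition}

\begin{lemma} \label{L:char}
  The group~$G$ acts on $b$, and hence on~$\tau$, by the character~$\chi$ with
  \[ \chi(g_1) = \chi(g_2) = \chi(g_3) = \omega, \qquad \chi(g_4) = 1, \qquad
     \chi(h) = \omega^{-1} \,. \]
  In particular, $P b = 12 (1 - \omega)^9\, b$.
\end{lemma}

\begin{proof}
  The element~$g_4$ acts trivially on~$D$. For $i \le 3$, the element~$g_i$
  fixes $A$ and~$\varphi$ and multiplies~$u$ by~$\omega$, so that
  $e \circ g_i = \rho^{-1} \circ e$. The element~$h$ fixes~$\varphi$ and
  multiplies both $A$ and~$u$ by $\eta = e^{-2\pi\sqrt{-1}/6}$. Since
  $\eta^{-2} = \omega$, we get $e \circ h = \rho \circ e$. This gives the values
  of~$\chi$. Finally, $\chi$ sends the first factor in~\eqref{E:P} to~$12$ and
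  each of the other nine factors to $1 - \omega$.
\end{proof}

The next proof rests on a relation between the graphs~$\Gamma_j$ on a triple
product. It is of the same kind as the relations between diagonals that occur
in the cohomology of configuration spaces; compare~\cite{To}.

\begin{prop} \label{P:upper}
  We have $3r\tau = 0$.
\end{prop}

\begin{proof}
  Let $W' = \{(x,v) \in W \times \C : v^3 = \delta(x)\}$. The projection
  $\pi \colon W' \to W$ is an unramified triple cover. By~\eqref{E:cubes}, there
  are three holomorphic maps $W' \to E$ given by
  \[ p_\infty = (A : v), \qquad p_0 = (B : uv), \qquad
     p_4 = (B - X_4 A : \varphi) \,. \]
  The divisor $\pi^{-1}(D)$ is the disjoint union of the three divisors
  \[ D_j = \{x_4 = 0,\ uv = \omega^j \varphi\}, \qquad j \in \Z/3\Z \,. \]

  First, the image of $(p_0, p_\infty) \colon W' \to E \times E$ meets none of
  the~$\Gamma_j$, because $A$ and~$B$ are nowhere proportional. By
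  Lemma~\ref{L:graphs},
  \begin{equation} \label{E:zero}
    p_0^* \alpha \cup p_\infty^* \beta = 0 \,.
  \end{equation}

  Second, $B$ and $B - X_4 A$ are proportional exactly where $X_4 = 0$. So the
  preimage of~$\Gamma_j$ under $(p_0, p_4)$ is~$D_j$, as a set. The image
  of~$D_j$ lies in $E^\circ \times E^\circ$. There $\Gamma_j$ is locally the
  preimage of the diagonal of the line under an unramified map, so it has the
  reduced local equation $a_1 a'_2 - a_2 a'_1 = 0$. This pulls back to
  \[ B_1 (B_2 - X_4 A_2) - B_2 (B_1 - X_4 A_1) = x_4^r\, A_1 A_2 (X_2 - X_1) \,, \]
  which is $x_4^r$ times a unit. Hence the pull-back of the divisor~$\Gamma_j$
  is~$r D_j$, and
  \begin{equation} \label{E:mult}
    p_0^* \alpha \cup p_4^* \beta = r \sum_j \omega^j [D_j] \,.
  \end{equation}

  Third, on~$D_j$ we have $p_\infty = \rho^j \circ e \circ \pi$. So the
  restriction of $\omega^j p_\infty^* \beta$ to~$D_j$ is~$\pi^* b$, and the
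  projection formula gives
  \[ \pi^* \tau = \sum_j \omega^j [D_j] \cup p_\infty^* \beta \,. \]
  Combining this with \eqref{E:mult} and~\eqref{E:zero}, we find that
  \[ r \pi^* \tau = p_0^* \alpha \cup p_4^* \beta \cup p_\infty^* \beta
       = - (p_0^* \alpha \cup p_\infty^* \beta) \cup p_4^* \beta = 0 \,. \]
  Applying the transfer map of~$\pi$ yields $3r\tau = 0$.
\end{proof}


\section{A torus in the Milnor fiber} \label{SectTorus}

In this section, we construct the cycle that will detect~$\tau$. We use the
Gysin sequence
\begin{equation} \label{E:gysin}
  H^2(W \setminus D, \cO) \stackrel{\res}{\To} H^1(D,\cO) \To H^3(W,\cO) \,,
\end{equation}
which is exact and $G$-equivariant. The residue map is dual to the tube map
\[ T \colon H_1(D,\Z) \To H_2(W \setminus D, \Z) \,, \]
which replaces each point of a cycle by a small circle around~$D$. We choose
signs so that $\langle w, T(y) \rangle = \langle \res w, y \rangle$.

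We want a tube that is a norm for the group generated by~$g_4$. We build it
from fundamental domains for this group, as one does in Smith theory.

\begin{prop} \label{P:torus}
  There are classes $y \in H_1(D,\Z)$ and $\gamma \in H_2(W \setminus D, \Z)$
  such that
  \begin{enumerate}[\upshape(1)]
    \item $T(y) = \sum_{j=0}^{r-1} (g_4^j)_* \gamma$;
    \item $\langle b, y \rangle$ is $3$ times a unit of~$\cO$.
  \end{enumerate}
\end{prop}

\begin{proof}
  The class~$\gamma$ will be the product of a loop in the variables $x_1, x_2$
  and a cycle in the variables $x_3, x_4$.

  We begin with the loop. Parametrize the line $a_1 + a_2 + a_3 = 0$ by
  $\lambda \mapsto (-1 : \lambda : 1 - \lambda)$. This makes $E^\circ$ an
  unramified cover of $\C \setminus \{0,1\}$ with deck
  group~$\langle \rho \rangle$. Choose $z \in H_1(E^\circ,\Z)$ whose image in
  $H_1(E,\Z)$ is sent to~$1$ by~$\beta$, and represent $z - \rho^{-1}_* z$ by a
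  loop~$\ell_0$ in~$E^\circ$. Then $\beta(\ell_0) = 1 - \omega$. The projection
  $\lambda \colon S^1 \to \C \setminus \{0,1\}$ of~$\ell_0$ is homologous to
  zero, so the functions $\lambda$ and $\lambda - 1$ have continuous logarithms
  on~$S^1$. We can therefore define continuous functions on~$S^1$ by
  \[ x_2 = \bigl(\lambda^2 (\lambda - 1)\bigr)^{-1/(5r)}, \qquad
     x_1 = \lambda^{1/r} x_2 \,. \]
  They satisfy $X_1 = \lambda X_2$ and $(X_1 - X_2) X_1^2 X_2^2 = 1$.

  Next, let $C$ be the compact piece of a Fermat curve given by
  \[ C = \{(y_3, y_4) \in \C^2 : y_3^r - y_4^r = 1,\ |y_4| \le 2\} \,, \]
  with $g_3$ and~$g_4$ acting on the respective coordinates. For $\eps > 0$, put
  \[ \iota \colon S^1 \times C \To \C^4, \qquad
     (\theta, y_3, y_4) \longmapsto
       \bigl(x_1(\theta), x_2(\theta), \eps y_3, \eps y_4\bigr) \,. \]
  Then $f \circ \iota = \eps^r (1 + O(\eps^r))$, uniformly on $S^1 \times C$. So
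  for small~$\eps$ the image of~$\iota$ lies in~$W$. The map~$\iota$ commutes
  with $g_3$ and~$g_4$, and $\iota^{-1}(D)$ is the set where $y_4 = 0$. Let
  $\Delta \subset C$ be the disk given by $|y_4| \le 1/2$ and
  $y_3 = (1 + y_4^r)^{1/r}$, with the principal root, and let $\ell$ be the loop
  $\iota(S^1 \times \{(1,0)\})$ in~$D$. With a suitable orientation of products,
  $T(\ell)$ is represented by $\iota(S^1 \times \partial\Delta)$. We take
  \[ y = \ell - g_3 \ell \,. \]

  To prove~(1), let $c$ be the path in~$C$ given by
  \[ t \longmapsto \bigl((1 - t^r)^{1/r},\ t e^{\pi\sqrt{-1}/r}\bigr),
     \qquad 1/2 \le t \le 1 \,. \]
  It runs from a point $q \in \partial\Delta$ to a point~$q'$ with $y_3 = 0$. Let
  $c'$ be the positively oriented arc of~$\partial\Delta$ from $q$ to~$g_4 q$.
  The chain $\kappa = c' + g_4 c - c$ avoids $y_4 = 0$ and satisfies
  \[ \partial \kappa = g_4 q' - q', \qquad
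     \sum_{j=0}^{r-1} g_4^j \kappa = \partial\Delta \,. \]
  Both $q'$ and~$g_4 q'$ are fixed by~$g_3$, so $\sigma = \kappa - g_3 \kappa$ is
  a cycle. We have $\sum_j g_4^j \sigma = \partial\Delta - g_3 \partial\Delta$.
  Thus (1) holds for the class~$\gamma$ of $\iota(S^1 \times \sigma)$.

  To prove~(2), note that along~$\ell$ we have
  $A = (\eps^r - X_2,\ X_1 - \eps^r,\ X_2 - X_1)$. So $e \circ \ell$ is a loop
  in~$E^\circ$ whose projection to $\C \setminus \{0,1\}$ tends uniformly
  to~$\lambda$ as $\eps \to 0$. For small~$\eps$ it is therefore homotopic to one
  of the three lifts $\rho^j \ell_0$ of~$\lambda$, and
  $\langle b, \ell \rangle = \omega^{-j} (1 - \omega)$. By Lemma~\ref{L:char},
  \[ \langle b, y \rangle = (1 - \omega) \langle b, \ell \rangle
       = \omega^{-j} (1 - \omega)^2 = -3 \omega^{1-j} \,. \qedhere \]
\end{proof}


\section{Torsion in degree two} \label{SectOrder}

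We can now bound the order of~$\tau$ from below.

\begin{prop} \label{P:lower}
  If $\nu \in \cO$ satisfies $\nu\tau = 0$, then $r$ divides
  $2^2 \cdot 3^7\, \nu$ in~$\cO$.
\end{prop}

\begin{proof}
  By the exactness of~\eqref{E:gysin}, there is a class
  $w \in H^2(W \setminus D, \cO)$ with $\res w = \nu b$. Put $w' = P w$. By
  Lemma~\ref{L:char},
  \[ \res w' = 12 (1 - \omega)^9 \nu\, b \,. \]
  By Proposition~\ref{P:kill}, the class $(1 - g_4) w'$ vanishes in complex
  cohomology, so it evaluates to zero on every integral cycle. Hence $w'$ takes
  the same value on all the classes $(g_4^j)_* \gamma$, and
  Proposition~\ref{P:torus}(1) gives
  \[ r \langle w', \gamma \rangle = \langle w', T(y) \rangle
       = \langle \res w', y \rangle
       = 12 (1 - \omega)^9 \nu\, \langle b, y \rangle \,. \]
  Since $\langle w', \gamma \rangle \in \cO$, Proposition~\ref{P:torus}(2) shows
  that $r$ divides $36 (1 - \omega)^9 \nu$. The claim follows, because
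  $(1 - \omega)^9$ divides~$3^5$.
\end{proof}

Let $K$ be the torsion subgroup of~$H_2(F_r,\Z)$; it is finite. By the
universal coefficient theorem, $K$ is isomorphic to the torsion subgroup
of~$H^3(W,\Z)$. As $\cO$ is a free abelian group of rank two, the torsion
subgroup of~$H^3(W,\cO)$ is isomorphic to $K \oplus K$.

\begin{proof}[Proof of Theorem~\ref{ThmAll}]
  By Proposition~\ref{P:upper}, the class~$\tau$ has finite order~$m$. By
  Proposition~\ref{P:lower}, the integer $r/\gcd(r, 2^2 \cdot 3^7)$ divides~$m$.
  It therefore divides the exponent of $K \oplus K$, which is the exponent
  of~$K$. So $K$ has an element of this order. For the last statement, take
  $r = 2^2 \cdot 3^7\, n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmEight}]
  By Propositions \ref{P:upper} and~\ref{P:lower}, the annihilator of~$\tau$ is a
  non-zero ideal of~$\cO$ contained in~$n\cO$. Since $\cO$ is a principal ideal
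  domain, $\cO\tau$ has a submodule isomorphic to~$\cO/n\cO$. The group~$G$ acts
  on it by~$\chi$.

  The even permutations of the coordinates preserve~$f$ and permute
  $g_1, \dots, g_4$ transitively. Applying these permutations and complex
  conjugation of the coefficients, we obtain eight submodules of~$H^3(W,\cO)$,
  each isomorphic to~$\cO/n\cO$. On each of them one of the~$g_i$ acts
  trivially, and the other three all act by~$\omega$ or all act
  by~$\omega^{-1}$. The eight characters are distinct. So any two of them take
  values at some~$g_i$ that differ by a unit times $1 - \omega$, which is
  invertible modulo~$n$. It follows that the sum of the eight submodules is
  direct.

  Thus $K \oplus K$ contains $(\Z/n\Z)^{16}$. For each prime power $p^k$
  dividing~$n$, the $p$-primary part of~$K$ then has at least eight cyclic
  factors of order at least~$p^k$. Hence $K$ contains~$(\Z/n\Z)^8$.
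\end{proof}

For example, the Milnor fiber of the arrangement of type $G(15,15,4)$, which
consists of $90$ hyperplanes, has $(\Z/5\Z)^8$ in its second homology. We have
made no effort to optimize the constant $2^2 \cdot 3^7$.

\medskip

Only one degree lies below the one treated here.

\begin{question} \label{Q:one}
  Is there a reduced arrangement whose Milnor fiber has odd torsion in its
  first homology?
\end{question}

By the Lefschetz hyperplane theorem, it is enough to consider arrangements
in~$\C^3$. The Milnor fiber of such an arrangement is an affine surface, so it
can have torsion only in degree one. A negative answer would therefore mean
that, for odd torsion, both the degree and the dimension in
Theorem~\ref{ThmAll} are the smallest possible.


\end{document}
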